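# Nichols algebras of finite Gelfand–Kirillov dimension over the symmetric and alternating groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the simple complex Yetter–Drinfeld modules over $\mathbb S_n$ ($n\ge2$) and $\mathbb A_n$ ($n\ge5$) whose Nichols algebra has finite Gelfand–Kirillov dimension. For $n\ge5$ we also treat non-simple modules. In particular, the Fomin–Kirillov algebras $\mathcal{FK}_n$ have infinite GK-dimension for $n\ge6$. We also settle the class of type $(2,3)$ in $\mathbb S_5$, the last case in which finite-dimensionality was undecided. Two of our criteria apply to all finite groups.

## 1. Introduction

Let $\mathcal C$ be the conjugacy class of an element $\pi$ of a finite group $G$, and let $\rho$ be an irreducible complex representation of the centralizer of $\pi$. Write $M(\mathcal C,\rho)$ for the associated simple Yetter–Drinfeld module, $\mathfrak B(\mathcal C,\rho)$ for its Nichols algebra, and $q$ for the scalar $\rho(\pi)$.

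### Previous results

Andruskiewitsch and Fantino [AF] considered *unmixed* permutations, whose cycles all have the same length. They proved that either $\dim\mathfrak B(\mathcal C,\rho)=\infty$ or the braiding is negative. The best later results are as follows.

* Andruskiewitsch, Fantino, Graña and Vendramin [AFGV] proved $\dim\mathfrak B(\mathcal C,\rho)=\infty$ for all classes of $\mathbb A_n$ and $\mathbb S_n$, $n\geq5$, with three possible exceptions: the transpositions, type $(2^3)$ in $\mathbb S_6$, and type $(2,3)$ in $\mathbb S_5$.
* Andruskiewitsch, Angiono, Heckenberger, Lentner, Reiher and Vendramin [A+] proved infinite-dimensionality for transpositions when $n\ge6$, and hence for $(2^3)$. It follows that $\dim\mathcal{FK}_n=\infty$ for $n\geq 6$. The preprint [FK6] exhibits a polynomial subalgebra of $\mathcal{FK}_6$.

These statements give $\operatorname{GKdim}\ge1$, and they leave type $(2,3)$ open. Finite GK-dimension is understood for diagonal braidings [AAH, AGI]. For non-abelian supports, Andruskiewitsch [A] conjectured that racks of type C force infinite GK-dimension. These include the conjugacy classes of type D.

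### New results

**Theorem A.** Let $G=\mathbb S_n$ with $n\ge2$, or $G=\mathbb A_n$ with $n\ge5$, and let $\pi\neq1$. Then $\operatorname{GKdim}\mathfrak B(\mathcal C,\rho)<\infty$ if and only if $G=\mathbb S_n$ and one of the following holds:

1. $n\le5$, $\pi$ is a transposition, $\deg\rho=1$ and $q=-1$;
2. $n=4$, $\pi$ is a $4$-cycle and $q=-1$;
3. $q=1$, and $\pi$ has type $(2)$ in $\mathbb S_2$, $(3)$ in $\mathbb S_3$, or $(2^2)$ in $\mathbb S_4$.

In cases 1 and 2 the algebra is finite-dimensional. In case 3 its GK-dimension is $n-1$.

Thus, in the setting of [AF], **every unmixed $\pi\ne1$ in $\mathbb S_n$ with $n\ge5$ gives infinite GK-dimension, for every $\rho$**.

**Corollary.** Let $G=\mathbb S_n$ or $\mathbb A_n$, with $n\ge5$.

(a) Let $V=V_1\oplus V'$ be a finite-dimensional complex Yetter–Drinfeld module over $G$, where $V_1$ is the component of degree $1\in G$. Then $\operatorname{GKdim}\mathfrak B(V)<\infty$ exactly in the following two cases:

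* $V'=0$;
* $G=\mathbb S_5$ acts trivially on $V_1$, and $V'$ is one of the two modules in Theorem A(1).

In particular, those two modules are the only non-zero ones over $\mathbb S_5$ with finite-dimensional Nichols algebra.

(b) $\operatorname{GKdim}\mathcal{FK}_n=\infty$ for $n\ge6$.

(c) If $G\ne\mathbb S_5$, every complex pointed Hopf algebra of finite GK-dimension with group of group-likes $G$ is a smash product of a connected Hopf algebra with $\mathbb CG$.

The proof uses two general criteria. In both, $G$ is any finite group and the field is $\mathbb C$.

**Theorem B.** If $q=1$ and $\mathcal C$ contains two non-commuting elements, then $\operatorname{GKdim}\mathfrak B(\mathcal C,\rho)=\infty$.

**Theorem C.** Let $V,W$ be Yetter–Drinfeld modules over $G$. If $(rs)^2\ne(sr)^2$ for some $r\in\operatorname{supp}V$ and $s\in\operatorname{supp}W$, then $\operatorname{GKdim}\mathfrak B(V\oplus W)=\infty$.

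Theorem C strengthens [HS1, Theorem 8.6(1)], which gives infinite dimension. It proves the type D case of the conjecture of [A] for finite groups.

## 2. Conventions and quoted results

Groups are finite, fields are algebraically closed, and the modules $V,W,\dots$ are finite-dimensional Yetter–Drinfeld modules. The braiding is $c(v\otimes w)=gw\otimes v$ for $v\in V_g$. We have $\mathfrak B^n(V)=V^{\otimes n}/\ker\Omega_n$, where $\Omega_n$ is the quantum symmetrizer.

Put $\operatorname{gk}V=\operatorname{GKdim}\mathfrak B(V)$. It is finite exactly when $\dim\mathfrak B^{\le n}(V)$ is polynomially bounded. Passing to a braided subspace or to a subquotient module does not increase any $\dim\mathfrak B^n$. If $Y$ is a union of conjugacy classes of a subgroup $H$, then $\bigoplus_{y\in Y}V_y$ is a braided subspace and a module over $H$.

A diagonal braiding $(q_{ij})$ has a diagram with vertex labels $q_{ii}$, and with an edge labelled $q_{ij}q_{ji}$ whenever this number is not $1$.

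**(F1)** Let $V$ be a complex braided space of diagonal type, with all $q_{ij}$ roots of unity. If its diagram contains a cycle of length at least $4$, then $\dim\mathfrak B(V)=\infty$, by the classification in [H]. Moreover $\operatorname{gk}V=\infty$ if the diagram contains either of the following:

* **(I)** two vertices labelled $\lambda\ne\pm1$, joined by an edge labelled $\lambda^{-2}$;
* **(II)** a triangle with all vertices labelled $\lambda$ and all edges labelled by powers of $\lambda$ different from $1$.

Indeed, (I) has affine Cartan type. Configuration (II) either has affine Cartan type or contains a rank two diagram with infinite root system. Both situations are covered by [AAH].

The next three results hold in every characteristic.

**(F2) Reflections** ([AHS, §3], [HS2, Chapter 13]). Let $M=(V,W)$ be a pair of simple modules. Grade $\mathfrak B(V\oplus W)$ by $\deg V=e_1=(1,0)$ and $\deg W=e_2=(0,1)$, and let $H_M(x,y)$ be its Hilbert series.

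The algebra $K$ of right coinvariants for the projection onto $\mathfrak B(V)$ is generated by the spaces $W_j=(\operatorname{ad}V)^j(W)$, and $\mathfrak B(V\oplus W)\cong K\otimes\mathfrak B(V)$. Suppose that $m=\max\{j:W_j\ne0\}$ exists. Then $W_m$ is simple, the pair $R_1M=(V^*,W_m)$ has the same $m$, and $R_1^2M\cong M$. Moreover,
$$H_{R_1M}(x,y)=H_{\mathfrak B(V)}(x)\,H_K(x^{-1},x^my).\tag{1}$$
The associated reflection of $\mathbb Z^2$ is $s_1:e_1\mapsto-e_1,\ e_2\mapsto e_2+me_1$. One defines $R_2$ and $s_2$ symmetrically. These reflections generate the Weyl groupoid.

**(F3)** [HV1, Theorem 2.1]. Let $V,W$ be simple modules over a non-abelian group generated by their supports, with $c^2\ne\mathrm{id}$ on $V\otimes W$. Then $\dim\mathfrak B(V\oplus W)<\infty$ if and only if all iterated reflections exist and the Weyl groupoid is finite. In that case, the list in [HV1] shows that $\dim V+\dim W\le6$ and $\operatorname{supp}V\ne\operatorname{supp}W$.

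**(F4)** [HV2, main classification theorem]. Let $M_1,\dots,M_4$ be simple modules over a non-abelian group generated by their supports. Join $i\neq j$ when $c^2\ne\mathrm{id}$ on $M_i\otimes M_j$. If this graph is connected and $\dim\mathfrak B(\bigoplus M_i)<\infty$, then the graph is a tree.

Note that $c^2\neq\mathrm{id}$ on $V\otimes W$ whenever the two supports do not commute elementwise.

A conjugacy class has *type D* if it contains elements $r,s$ that are not conjugate in $\langle r,s\rangle$ and satisfy $(rs)^2\ne(sr)^2$.

**(F5)** [AFGV, Theorem 4.1]. For $n\ge5$, a non-trivial class of $\mathbb S_n$ or $\mathbb A_n$ has type D unless its cycle type is among
$$(1^k,2),\ (2^3),\ (2,3),\ (2^2,3),\ (1,2^2),\ (1^2,2^2),\ (2^4),\ (1^k,3),\ (3^2),\ (p),\ (1,p),$$
where $p$ is prime.

## 3. Proof of Theorem B

Put $V=M(\mathcal C,\rho)$ and $B=\mathfrak B(V)$. Since $q=1$, each $h\in\mathcal C$ acts trivially on $V_h$. We construct cyclic $B$-modules whose growth has arbitrarily large degree.

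Fix non-commuting $g,g'\in\mathcal C$, and let $e$ be their order. Fix non-zero linear forms $f$ on $V_g$ and $f'$ on $V_{g'}$, extended by zero to the other components. For each $h\in\mathcal C$ choose $v_h\in V_h$ such that, for all $u\in G$,
$$uhu^{-1}=g\ \Rightarrow\ f(uv_h)\ne0,\qquad uhu^{-1}=g'\ \Rightarrow\ f'(uv_h)\ne0.$$
This only requires avoiding finitely many hyperplanes. Let $S$ be the finite set of all numbers $\zeta f(uv_h)$ and $\zeta f'(uv_h)$ with $\zeta^e=1$.

Fix $k\ge2$. For $1\le i\le k$, let $(g_i,f_i)$ be $(g,f)$ if $i$ is odd and $(g',f')$ if $i$ is even. We shall prove
$$\operatorname{gk}V\ge\frac{\log k}{\log|S|}.$$
Since $S$ does not depend on $k$, this proves the theorem.

**Step 1: a module.** The form $f_i$ is $g_i$-invariant, so $(f_i\otimes f_i)c=f_i\otimes f_i$. Therefore $f_i^{\otimes n}\Omega_n=n!\,f_i^{\otimes n}$, and $v\mapsto f_i(v)t_i$ defines a surjective algebra map $B\to\mathbb C[t_i]$. This map is $G$-graded if $t_i$ has degree $g_i$.

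The iterated coproduct makes the braided tensor power $B^{\otimes k}$ a right $B$-module. For $G$-homogeneous $b_i$ and $v\in V$,
$$(b_1\otimes\dots\otimes b_k)\cdot v=\sum_i b_1\otimes\dots\otimes b_i\big((\deg b_{i+1}\cdots\deg b_k)v\big)\otimes\dots\otimes b_k.$$
The kernels of the maps $B\to\mathbb C[t_i]$ are $G$-graded ideals. So the action descends to $\mathbb C[t_1,\dots,t_k]$:
$$t^a\cdot v=\sum_i f_i(d_i(a)v)\,t^{a+\varepsilon_i},\qquad d_i(a)=g_{i+1}^{a_{i+1}}\cdots g_k^{a_k}.$$
Here $a\in\mathbb N_0^k$, and the $\varepsilon_i$ are the unit vectors.

**Step 2: colours.** Define the $i$-th *colour* of $a$ to be $\kappa_i(a)=d_i(a)^{-1}g_id_i(a)$. Put $\lambda_i(a,h)=f_i(d_i(a)v_h)$. Then $\lambda_i(a,h)\ne0$ if and only if $\kappa_i(a)=h$. Also,
$$d_i(a+\varepsilon_l)=\begin{cases}d_i(a)\kappa_l(a),&i<l,\\ d_i(a),&i\ge l.\end{cases}\tag{2}$$
So adding $\varepsilon_l$ conjugates $\kappa_1,\dots,\kappa_l$ by $\kappa_l^{-1}$ and fixes $\kappa_l,\dots,\kappa_k$. Adjacent colours do not commute when $a=0$, and hence they never commute. This gives:

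$(*)$ Adding $\varepsilon_l$ changes colour $l-1$ if $l>1$, and changes no colour of index at least $l$. In particular, the colourings of $a+\varepsilon_1,\dots,a+\varepsilon_k$ are pairwise distinct.

If $\kappa_l(a)=h$, then (2) and $hv_h=v_h$ give $\lambda_i(a+\varepsilon_l,h)=\lambda_i(a,h)$ for all $i$. Consequently
$$t^a\cdot v_h^{\,n}=t^a\Big(\sum_i\lambda_i(a,h)t_i\Big)^n.\tag{3}$$

**Step 3: a finite sum of exponentials.** Let $L$ be a list of all elements of $\mathcal C$. Let $h_1,\dots,h_m$ be the concatenated sequence
$$L,\ g_1,\ L,\ g_2,\ \dots,\ L,\ g_k,\ L.$$
With formal variables $s_1,\dots,s_m$, equation (3) gives
$$F:=1\cdot\exp(s_1v_{h_1})\cdots\exp(s_mv_{h_m})=\sum_{N\in\mathbb N_0^{m\times k}}\ \prod_{j,i}\frac{(\lambda_i(a^j,h_j)s_jt_i)^{N_{ji}}}{N_{ji}!},$$
where $a^j$ is the sum of the first $j-1$ rows of $N$. Call $\{(j,i):\kappa_i(a^j)=h_j\}$ the *pattern* of $N$. Let $F_A$ be the sum of the terms with pattern $A$.

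The numbers $\lambda_i(a^j,h_j)$ depend only on $N$ modulo $e$. Sum over each residue class using
$$\sum_{n\equiv b\ (e)}\frac{z^n}{n!}=\frac1e\sum_{\zeta^e=1}\zeta^{-b}\exp(\zeta z).$$
This expresses $F_A$ as a finite linear combination of series
$$E_\Lambda=\exp\Big(\sum_{j,i}\Lambda_{ji}s_jt_i\Big),$$
where each matrix $\Lambda$ has entries in $S$ and has support exactly $A$.

Let $N^0$ have row $\varepsilon_l$ at the position of the displayed $g_l$, for each $l$, and zero rows elsewhere. Let $A$ be its pattern. The rows of a pattern that belong to a copy of $L$ record the whole colouring at that stage. By $(*)$ and induction, $N^0$ is therefore the only matrix with pattern $A$ and the same row sums as $N^0$. Its term is non-zero, because $\kappa_l(\varepsilon_1+\dots+\varepsilon_{l-1})=g_l$. Hence $F_A\ne0$.

If $i<i'$, adding $\varepsilon_{i+1}$ changes colour $i$ but not colour $i'$. These two colours thus differ either before or after that step. So the columns of $A$ are pairwise distinct.

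Collecting terms, we obtain $F=\sum_{\nu=0}^M C_\nu E_{\Lambda_\nu}$, where the $\Lambda_\nu$ are distinct, $C_0\ne0$, and $\Lambda_0$ has $k$ distinct columns. Let $r=\operatorname{rank}\Lambda_0$. A column is determined by its entries in $r$ rows spanning the row space. Hence $k\le|S|^r$.

**Step 4: growth.** For each $\nu\ge1$, choose a column $i$ in which $\Lambda_\nu$ and $\Lambda_0$ differ, and put
$$D_\nu=\frac{\partial}{\partial t_i}-\sum_j(\Lambda_\nu)_{ji}s_j.$$
Then $D_1\cdots D_MF=p(s)E_{\Lambda_0}$, where $p$ is a non-zero homogeneous polynomial of degree $M$.

The part of $s$-degree $n+M$ on the right is
$$\frac{p(s)}{n!}\Big(\sum_{j,i}(\Lambda_0)_{ji}s_jt_i\Big)^n.$$
Evaluating at points with $p(s)\neq0$ shows that its coefficients span the $n$-th symmetric power of an $r$-dimensional space of linear forms in $t$.

On the left, every coefficient of $s$-degree at most $n+M$ lies in $\sum_{|\gamma|\le M}\partial_t^\gamma(1\cdot B^{\le n+M})$. Thus
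$$\binom{n+r}{r}\le\binom{M+k}{k}\dim B^{\le n+M}\qquad\text{for all }n.$$
Hence $\operatorname{gk}V\ge r\ge\log k/\log|S|$. ∎

## 4. Slopes and reflections

In this section the characteristic is arbitrary. Let $M=(V,W)$ be a pair of simple modules, and let $B=\mathfrak B(V\oplus W)$. For $0\neq\alpha=(a,b)\in\mathbb N_0^2$, put $|\alpha|=a+b$ and $\mu(\alpha)=b/|\alpha|$. Writing $\Delta_{\beta,\gamma}$ for the components of the coproduct, define the submodule
$$P_\alpha=\{u\in B_\alpha:\ \Delta_{\beta,\alpha-\beta}(u)=0\text{ whenever }\beta\neq0\text{ and }\mu(\beta)>\mu(\alpha)\}.$$
For primitive $\alpha$, meaning $\gcd(a,b)=1$, put
$$F_\alpha(z)=1+\sum_{n\ge1}\dim P_{n\alpha}\,z^n.$$
Then $F_{e_1}=H_{\mathfrak B(V)}$ and $F_{e_2}=H_{\mathfrak B(W)}$. By (F2), $P_{(j,1)}=K_{(j,1)}=W_j$.

The next lemma is a decomposition of Harder–Narasimhan type. Subquotients attached to a slope, and the use of linearly growing roots to bound GK-dimension, appear in [AAH].

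**Lemma 4.1.** We have $H_M(x,y)=\prod F_{(a,b)}(x^ay^b)$, the product over primitive $(a,b)$. For primitive $\alpha$, we have $F_\alpha\ge H_{\mathfrak B(P_\alpha)}$ coefficientwise.

*Proof.* Plot the degree $(a,b)$ at the point $(a+b,b)$. A sequence $p=(\alpha_1,\dots,\alpha_r)$ of non-zero degrees with sum $\alpha$ then gives a polygonal path. Let $\Delta_p$ be the corresponding component of the iterated coproduct. Call $p$ *concave* if its slopes strictly decrease. Write $p'\le p$ if $p'$ lies on or below $p$. We claim that multiplication
$$\bigoplus_{p\text{ concave}}P_{\alpha_1}\otimes\dots\otimes P_{\alpha_r}\longrightarrow B_\alpha$$
is bijective. This gives the product formula.

Let $p$ be concave and let $u=u_1\cdots u_r$ with $u_i\in P_{\alpha_i}$. In a non-zero term of $\prod_i\Delta(u_i)$, the left factor has degree $\sum\beta_i$. Here $\beta_i\le\alpha_i$ componentwise, and each $\beta_i$ is zero or has slope at most $\mu(\alpha_i)$. Such a sum lies on or below $p$. It equals the vertex $\alpha_1+\dots+\alpha_j$ only if $\beta_i=\alpha_i$ for $i\le j$ and $\beta_i=0$ for $i>j$. Thus
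$$\Delta_p(u)=u_1\otimes\dots\otimes u_r,\qquad \Delta_{p'}(u)=0\ \text{ unless }p'\le p.$$
This triangularity proves injectivity.

For surjectivity, let $0\ne u\in B_\alpha$. Choose $p$ maximal in the non-empty finite set $\Sigma(u)$ of concave paths with $\Delta_p(u)\ne0$. Then $\Delta_p(u)\in\bigotimes P_{\alpha_i}$. Otherwise $\Delta_{p''}(u)\ne0$ for a refinement $p''$ of $p$ with one new vertex, strictly above $p$. By coassociativity, the concave hull of $p''$ would belong to $\Sigma(u)$, contradicting maximality.

Subtracting from $u$ the image of $\Delta_p(u)$ under multiplication strictly shrinks the order ideal generated by $\Sigma(u)$. Induction proves surjectivity.

Finally, let $\alpha$ be primitive and $u_1,\dots,u_n\in P_\alpha$. The same degree count gives $u_1\cdots u_n\in P_{n\alpha}$. A sum $\sum\beta_i$ as above lies on the ray of $\alpha$ only if every $\beta_i$ is $0$ or $\alpha$. Therefore
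$$\Delta_{(\alpha,\dots,\alpha)}(u_1\cdots u_n)=\Omega_n(u_1\otimes\dots\otimes u_n).$$
Hence $\dim P_{n\alpha}\ge\dim\mathfrak B^n(P_\alpha)$. ∎

**Proposition 4.2.** Assume that $\operatorname{gk}(V\oplus W)<\infty$.

(a) It is impossible that $R_1M\cong M\cong R_2M$ with $m=2$ for both reflections.

(b) Suppose that $G$ is non-abelian and generated by the supports of $V$ and $W$, and that $c^2\ne\mathrm{id}$ on $V\otimes W$. Then $\dim\mathfrak B(W_j)<\infty$ for all $j\ge0$.

*Proof.* The product formula has two consequences.

(i) There is no infinite sequence of distinct primitive $\alpha_n$ with $P_{\alpha_n}\ne0$ and $|\alpha_n|\le Cn$. Such a sequence would give $\dim B^{\le Cn^2}\ge2^n$.

(ii) Only finitely many $F_\alpha$ have all coefficients positive. Indeed, $r$ such factors force $\operatorname{GKdim}B\ge r$.

By (i), $W_j=0$ for large $j$, so $R_1M$ exists. By symmetry, so does $R_2M$. In (1), total degrees change by a bounded factor, so reflections preserve finiteness of $\operatorname{gk}$. Thus all iterated reflections exist.

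Regard $F^M_\alpha=F_\alpha$ as a function on primitive vectors of $\mathbb Z^2$ up to sign, with value $1$ outside $\pm\mathbb N_0^2$. A factorization along rays is unique, as one sees by taking logarithms. So (1) gives
$$F^{R_iM}_{s_i\alpha}=F^M_\alpha.$$

There are finitely many simple modules over $G$, and $R_1,R_2$ are involutions on isomorphism classes of pairs with finite $\operatorname{gk}$. Hence $(R_2R_1)^NM\cong M$ for some $N\ge1$. The product $T\in\mathrm{SL}_2(\mathbb Z)$ of the corresponding $2N$ reflections satisfies $F_{T\alpha}=F_\alpha$. There are three possibilities.

*$T$ has infinite order and trace $\pm2$.* For $i=1$ or $i=2$, the vectors $T^ne_i$ are distinct up to sign and grow linearly. Since $F_{T^ne_i}=F_{e_i}$, this contradicts (i). In the situation of (a) we may take $T=s_2s_1$, which is of this kind. This proves (a).

*$T$ has finite order.* Every morphism of the Weyl groupoid starting at $M$ is an alternating word in the reflections. It is therefore a power of $T$ followed by at most $2N$ reflections. So the groupoid is finite. Under the hypotheses of (b), $B$ is finite-dimensional by (F3), and Lemma 4.1 gives the conclusion.

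*$|\operatorname{tr}T|>2$.* Then every rational line has an infinite $T$-orbit. If $\mathfrak B(W_j)$ were infinite-dimensional, all coefficients of $F_{(j,1)}$ would be positive by Lemma 4.1. The same would hold along the orbit of $(j,1)$, contradicting (ii). ∎

## 5. Proof of Theorem C

We may assume that $G=\langle r,s\rangle$ and that $V,W$ are simple, with supports $r^G$ and $s^G$. Suppose that $\operatorname{gk}(V\oplus W)<\infty$. By Proposition 4.2(b), the module
$$U=(\operatorname{ad}V)(W)\cong(\mathrm{id}-c^2)(V\otimes W)$$
has a finite-dimensional Nichols algebra. We derive a contradiction.

Let $\theta$ be the product of the scalars by which $r$ acts on $V_r$ and $s$ acts on $W_s$. For $v\in V_a$ and $w\in W_b$,
$$c^2(v\otimes w)=aba^{-1}v\otimes aw=\theta^{-1}\,ab\cdot(v\otimes w).$$
So $U_u$ is the sum of the eigenspaces of $u$ on $(V\otimes W)_u$ with eigenvalue different from $\theta$.

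Put $t=rs$, and let $\ell$ be the order of $t$ modulo $Z(G)$. A power of $t$ is central exactly when it commutes with $r$. Since $r^{-1}t^2r=(sr)^2\ne t^2$, we have $\ell\ge3$.

The element $t$ cyclically permutes the $\ell$ summands $t^i(V_r\otimes W_s)$. It therefore has at least $\ell$ distinct eigenvalues on $(V\otimes W)_t$, and at least two on $U_t$. Hence $U$ contains a direct sum $U'\oplus U''$ of two modules with support $t^G$.

**Step 1: the elements of $t^G$ commute.** Suppose that $a,b\in t^G$ do not commute, and put $L=\langle a,b\rangle$. Choose simple modules $M_1\subset U'$ and $M_3\subset U''$ over $L$ with support $a^L$. Choose simple $M_2\subset U'$ and $M_4\subset U''$ with support $b^L$.

By (F3) applied to $(M_1,M_4)$, we have $a^L\ne b^L$. So the sum of the four modules is direct. Their graph contains the cycle $1,2,3,4$, contradicting (F4).

**Step 2: a diagonal subspace.** Now $A=\langle t^G\rangle$ is an abelian normal subgroup, and $G=A\langle r\rangle=A\langle s\rangle$. The endomorphism $a\mapsto ara^{-1}r^{-1}$ of $A$ has kernel $Z=A\cap Z(G)$ and image $G'=[G,G]$. Hence $r^G=G'r$, and likewise $s^G=G's$. Put $N=|G'|=|A/Z|$.

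For $u\in G't\subset A$, there are exactly $N$ pairs in $r^G\times s^G$ with product $u$. The group $A/Z$ permutes them simply transitively. By Schur's lemma, $Z$ acts on $V\otimes W$ by a character $\zeta$. So the $A$-module $(V\otimes W)_u$ is induced from a multiple of $\zeta$, and it contains all $N$ characters of $A$ extending $\zeta$.

Thus $U$ contains a diagonal braided subspace with vertices
$$(u,\chi),\qquad u\in G't,\quad\chi|_Z=\zeta,\quad\chi(u)\ne\theta.$$
The vertex labels are $\chi(u)$, and the edge labels are $\chi(u')\chi'(u)$.

For $u\in t^G$, as $\chi$ runs over the extensions of $\zeta$, the number $\chi(u)$ takes $\ell$ values, each $N/\ell$ times. Take distinct $u,u'\in t^G$. Each vertex over one of them has at least $N-2N/\ell$ neighbours over the other. If this number is at least $2$, the bipartite graph between the two fibres contains a cycle, necessarily of length at least $4$. This contradicts (F1). So $(N/\ell)(\ell-2)=1$, that is, $N=\ell=3$.

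**Step 3: the case $N=\ell=3$.** Write $G'=\langle\epsilon\rangle$.

*Suppose $\epsilon\in Z$.* Then each edge label is the product of the two vertex labels. Over each of the three elements $u\in G't$, the numbers $\chi(u)$ are the three cube roots of $\zeta(t^3)$. Choose two of them, $\lambda\ne\lambda'$, different from $\theta$.

If $\lambda\lambda'\ne1$, the diagram contains a $4$-cycle. If $\lambda\lambda'=1$, then $\lambda^2\ne1$, and the three vertices labelled $\lambda$ form configuration (II). Both contradict (F1).

*Suppose $\epsilon\notin Z$.* Then $A=Z\times\langle\epsilon\rangle$, and $G't=G't_0$ for some $t_0\in Z$. Put $z=\zeta(t_0)$, and let $\omega$ be a primitive cube root of $1$. For $i,j\in\mathbb Z/3$, write $(i,j)$ for the pair $(t_0\epsilon^i,\chi)$ with $\chi(\epsilon)=\omega^j$. It is a vertex exactly when its label $z\omega^{ij}$ differs from $\theta$. The edge labels are $z^2\omega^{ij'+i'j}$.

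* If $z\ne\theta$, all three pairs $(0,j)$ are vertices. At least two of them are joined to every vertex $(1,j')$, and there are at least two such vertices. This gives a $4$-cycle.
* If $z=\theta$ and $z^2\ne1$, then $(1,1),(1,-1),(-1,-1),(-1,1)$ is a $4$-cycle.
* If $z=\theta$ and $z^2=1$, then $(1,1)$ and $(-1,-1)$ form configuration (I), with $\lambda=z\omega$.

Each case contradicts (F1). ∎

## 6. Two classes treated in characteristic 2

Let $\Bbbk=\overline{\mathbb F}_2$. For a conjugacy class $X$, let $\Bbbk X$ be the module with basis $(x_h)_{h\in X}$, where $x_h$ has degree $h$ and $ux_h=x_{uhu^{-1}}$.

If $\rho$ is a character with values $\pm1$, the quantum symmetrizers of $M(X,\rho)$ are integer matrices. They reduce modulo $2$ to those of $\Bbbk X$. Reduction cannot increase rank, so
$$\operatorname{gk}M(X,\rho)\ge\operatorname{gk}\Bbbk X.\tag{4}$$

Reduction modulo a prime was applied to such problems in [HMV]. We combine it with the partial semisimplification functor of [A+, §2]. That paper applies the functor with $p=3$. We use $p=2$, where it has the following form.

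Let $g\in G$ be an involution. For a module $M$ over $\Bbbk$, put
$$\Phi(M)=\ker(1+g)/\operatorname{im}(1+g).$$
Components whose degrees lie outside $C_G(g)$ form a free $\langle g\rangle$-module and contribute nothing. Also, $g$ acts trivially on $\Phi(M)$. So $\Phi(M)$ is a Yetter–Drinfeld module over $C_G(g)/\langle g\rangle$.

The map $[m]\otimes[m']\mapsto[m\otimes m']$ is an isomorphism $\Phi(M)\otimes\Phi(M')\to\Phi(M\otimes M')$. To see this, decompose both modules into trivial and free $\langle g\rangle$-modules. The map respects the braidings. Thus, for $B=\mathfrak B(\Bbbk X)$, the space $\Phi(B)$ is a graded braided bialgebra, with $\dim\Phi(B)^n\le\dim B^n$.

**Lemma 6.1.** If $P\subset\Phi(B)$ is a finite-dimensional submodule of primitive elements and $\operatorname{gk}P=\infty$, then $\operatorname{gk}\Bbbk X=\infty$.

*Proof.* The reduced iterated coproduct into $n$ factors kills products of fewer than $n$ primitives. It sends a product $u_1\cdots u_n$ of primitives to $\Omega_n(u_1\otimes\dots\otimes u_n)$. If $P$ lies in degrees at most $D$, it follows that
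$$\dim\mathfrak B^{\le n}(P)\le\dim\sum_{j\le n}P^j\le\dim B^{\le Dn}.\qquad∎$$

We also need a formula in $\mathfrak B(V\oplus W)$. Let $\delta=\Delta_{(j,0),(0,1)}:W_j\to\mathfrak B^j(V)\otimes W$, a morphism of modules. Suppose $v\in V_a$ and $\delta(u)=\sum u'\otimes w$, where each $w$ is homogeneous, say of degree $b\in G$. Since $(\operatorname{ad}v)u=vu-(au)v$,
$$\delta((\operatorname{ad}v)u)=\sum\Big(vu'\otimes w-(au')(aba^{-1}v)\otimes aw\Big).\tag{5}$$

**Proposition 6.2.** If $X$ is the class of type $(2,3)$ in $\mathbb S_5$, then $\operatorname{gk}\Bbbk X=\infty$.

*Proof.* Take $g=(12)$ and put $\sigma=(345)$. Then $C_G(g)/\langle g\rangle=\mathbb S_3$, acting on $\{3,4,5\}$. The elements $v_\pm=[x_{g\sigma^{\pm1}}]$ are primitive in $\Phi(B)$. They span the simple module $V=\Bbbk\{\sigma,\sigma^{-1}\}$.

For $h\in X$, the braiding interchanges $x_h\otimes x_{h^{-1}}$ and $x_{h^{-1}}\otimes x_h$. So the component of $B^2$ of degree $1\in G$ has a basis consisting of the ten elements $x_hx_{h^{-1}}=x_{h^{-1}}x_h$. The group $G$ permutes this basis.

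For $\{i,j,l\}=\{3,4,5\}$, the involution $g$ inverts $h=(1\,2\,i)(j\,l)$. Hence it fixes the basis element $z_i=x_hx_{h^{-1}}$, and the three classes $[z_i]$ are linearly independent. They are primitive, because
$$\Delta(z_i)=z_i\otimes1+1\otimes z_i+(1+g)(x_h\otimes x_{h^{-1}}).$$
They span the permutation module of $\mathbb S_3$, placed in trivial group degree. Let $W$ be its two-dimensional simple summand. On $W$ we have $1+\sigma+\sigma^2=0$.

The braidings of $V$ and of $W$ are the flip. In characteristic $2$, both Nichols algebras are therefore exterior algebras, with $\mathfrak B^2\cong\Bbbk$ the unit object and $\mathfrak B^3=0$. In particular,
$$(\operatorname{ad}V)^3W=0=(\operatorname{ad}W)^3V.$$
Let $w,w'$ be a basis of $W$. Formula (5), and its version $\delta'$ with $V$ and $W$ interchanged, give
$$\delta\big((\operatorname{ad}v_+)(\operatorname{ad}v_-)w\big)=v_+v_-\otimes(1+\sigma)(1+\sigma^{-1})w\ne0,$$
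$$\delta'\big((\operatorname{ad}w')(\operatorname{ad}w)v_+\big)=(w'+\sigma w')(w+\sigma w)\otimes v_+\ne0.$$
Both are non-zero because $1+\sigma^{\pm1}$ is invertible on $W$.

So $m=2$ for both reflections. By (F2), the modules $(\operatorname{ad}V)^2W$ and $(\operatorname{ad}W)^2V$ are simple. The non-zero maps $\delta$ and $\delta'$ identify them with $W$ and $V$. Both $V$ and $W$ are self-dual, so both reflections fix $(V,W)$.

Proposition 4.2(a) gives $\operatorname{gk}(V\oplus W)=\infty$. Now apply Lemma 6.1. ∎

**Proposition 6.3.** If $X$ is the class of transpositions in $\mathbb S_6$, then $\operatorname{gk}\Bbbk X=\infty$.

*Proof.* Take $g=(56)$, so that $C_G(g)/\langle g\rangle=\mathbb S_4$. The primitives $v_{ij}=[x_{(ij)}]$ with $i,j\le4$ span the transposition module $V$ of $\mathbb S_4$.

Fix $i\le4$, and write $x=x_{(i5)}$, $y=x_{(i6)}$, $z=x_{(56)}$. In $B$ we have
$$x^2=y^2=z^2=0,\qquad xy+yz+zx=0,\qquad yx+xz+zy=0.$$
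These relations give $xyx=yzx=yxy=xzy$. Call this element $u_i$. It is $g$-invariant, since $g$ interchanges $x$ and $y$ and fixes $z$. Expanding the coproduct gives
$$\Delta_{1,2}(u_i)=x\otimes yx+y\otimes xy=(1+g)(x\otimes yx),$$
$$\Delta_{2,1}(u_i)=(xy+zx)\otimes x+xz\otimes y=(1+g)(yz\otimes x).$$
Hence $u_i\ne0$, and $[u_i]$ is primitive.

The braid group action on words preserves both the product of the letters and the subgroup they generate. So $B^3$ is a direct sum indexed by these data, and $g$ permutes the summands. The summand with product $g$ and subgroup $\operatorname{Sym}\{i,5,6\}$ is $\Bbbk u_i$. Indeed, its only words without equal adjacent letters are the four above.

It follows that $[u_1],\dots,[u_4]$ are linearly independent. They span the permutation module $Y$ of $\mathbb S_4$, placed in trivial group degree.

Let $W$ be the sum-zero submodule of $Y$ modulo $\sum_i[u_i]$. It is simple of dimension $2$. Write $w_{ij}$ for the image of $[u_i]+[u_j]$. Then $w_{12},w_{13}$ is a basis of $W$. Formula (5) gives
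$$\delta\big((\operatorname{ad}v_{12})w_{13}\big)=v_{12}\otimes w_{12},$$
$$\delta\big((\operatorname{ad}v_{23})(\operatorname{ad}v_{12})w_{13}\big)=v_{23}v_{12}\otimes w_{12}+v_{13}v_{23}\otimes w_{13}\ne0.$$
So the support of $W_2=(\operatorname{ad}V)^2W$ contains all eight $3$-cycles.

These form two classes of size four in $\mathbb A_4$, which do not commute with each other. Simple submodules over $\mathbb A_4$ supported on these two classes have total dimension at least $8$. By (F3), $\dim\mathfrak B(W_2)=\infty$.

The support of $V$ generates $\mathbb S_4$, and $c^2\neq\mathrm{id}$ on $V\otimes W$. Proposition 4.2(b) therefore gives $\operatorname{gk}(V\oplus W)=\infty$. Hence $\operatorname{gk}(V\oplus Y)=\infty$, and Lemma 6.1 applies. ∎

## 7. Proof of Theorem A and the Corollary

Let $V=M(\mathcal C,\rho)$. We use two standard diagonal subspaces; compare [AZ, AFGV].

**Powers.** Let $0\ne v\in V_\pi$. For each $j$ modulo the order of $\pi$ with $\pi^j\in\mathcal C$, choose $u_j\in G$ conjugating $\pi$ to $\pi^j$. The vectors $u_jv$ span a diagonal subspace with vertex labels $q$ and edge labels $q^{i/j+j/i}$. Suppose $\pi$ is *real*, meaning conjugate to $\pi^{-1}$. If $\operatorname{gk}V<\infty$, then (I) forces $q=\pm1$.

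**Klein groups.** Suppose $\mathcal C$ contains the three involutions $a_0,a_1,a_2$ of a Klein four-group, and some $u\in G$ permutes them cyclically. Take a common eigenvector $v\in V_{a_0}$ of this group, with character $\chi$. Then $v,uv,u^2v$ span a diagonal subspace. All vertex labels are $q$, and all edge labels are $\chi(a_1)\chi(a_2)=q$. If $q=-1$, this is configuration (II).

### Proof of Theorem A

The algebras in cases 1 and 2 are the known finite-dimensional examples, due to Fomin–Kirillov, Milinski–Schneider, Graña and Andruskiewitsch–Graña. See [AHS, §4] and [A+, §1.1]. In case 3, $\rho$ is a character, and the two computations above give a diagram with all labels $1$ and no edges. So $\mathfrak B(V)$ is a quantum affine space on $|\mathcal C|=n-1$ generators.

Conversely, assume that $\operatorname{gk}V<\infty$. If $q=1$, Theorem B shows that $\mathcal C$ generates an abelian normal subgroup. This is case 3.

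Assume from now on that $q\ne1$. If $\pi$ is real, then $q=-1$, so $\pi$ has even order.

Let $n\le4$. Every class of $\mathbb S_n$ is real, and the Klein group argument excludes type $(2^2)$. Transpositions have abelian centralizers. So we are in case 1 or case 2.

Let $n\ge5$. By Theorem C, the class $\mathcal C$ does not have type D. We go through the list in (F5).

* **Types $(1^k,3)$ and $(3^2)$.** These are real in $G$ and have odd order, so they are excluded.

* **Types $(p)$ and $(1,p)$.** Here $p\geq5$. These are real of odd order unless $G=\mathbb A_n$ and $p\equiv3\pmod4$. In that case, $\pi^j\in\mathcal C$ for each of the $(p-1)/2\ge3$ non-zero squares $j$. Since $-1$ is not a square, $i/j+j/i\not\equiv0\pmod p$. So configuration (II) occurs, and these types are excluded.

* **Types $(1,2^2)$, $(1^2,2^2)$ and $(2^4)$.** The Klein group argument excludes these. Use the natural copy of $\mathbb A_4$ in the first two cases, and the diagonal copy in $\mathbb A_4\times\mathbb A_4$ in the third.

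* **Types $(2,3)$ and $(2^2,3)$.** These are real, so $q=-1$. In the second case, embed $\mathbb S_5$ in $\mathbb A_7$ by multiplying odd permutations by $(67)$. In both cases $\pi$ becomes an element of type $(2,3)$ in a copy of $\mathbb S_5$, where its centralizer is $\langle\pi\rangle$. So $V$ contains the module over $\mathbb S_5$ induced from the character $\pi\mapsto-1$. It is excluded by (4) and Proposition 6.2.

* **Transpositions.** Suppose $\deg\rho>1$. Then $V_{(12)}\oplus V_{(13)}\oplus V_{(23)}$ has at least two simple summands over $\mathbb S_3$, since the centralizer of $(12)$ there is abelian. Theorem C excludes this, with $r=(12)$ and $s=(23)$. So $\rho$ is a character of $\mathbb S_2\times\mathbb S_{n-2}$, and it has values $\pm1$. If $n\ge6$, restrict to $\mathbb S_6$ and apply (4) and Proposition 6.3. Hence $n=5$, which is case 1.

* **Type $(2^3)$.** An outer automorphism of $\mathbb S_6$ takes this class to the transpositions, which were just excluded. ∎

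### Proof of the Corollary

(a) Suppose $\operatorname{gk}V<\infty$ and $V'\ne0$. By Theorem A, $G=\mathbb S_5$ and every simple summand of $V'$ is as in case 1. By Theorem C there is only one summand.

Suppose $W\subset V_1$ is a non-trivial simple submodule. Proposition 4.2(b), applied to $(V',W)$ with $j=0$, would make the symmetric algebra $\mathfrak B(W)=S(W)$ finite-dimensional. So $G$ acts trivially on $V_1$.

Conversely, in the listed cases $\mathfrak B(V)=S(V_1)\otimes\mathfrak B(V')$ has GK-dimension $\dim V_1$.

(b) The algebra $\mathcal{FK}_n$ maps onto the Nichols algebra of a simple module supported on the transpositions of $\mathbb S_n$; see [A+, §1.3]. Apply Theorem A.

(c) Let $H$ be such a Hopf algebra, with infinitesimal braiding $V$. Then $\mathfrak B(V)\subset\operatorname{gr}H$, and $\operatorname{GKdim}\operatorname{gr}H\le\operatorname{GKdim}H$ by [KL, Lemma 6.5]. Applying Theorem A to the simple summands of $V$ gives $V=V_1$.

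Thus no two distinct group-likes are linked by a non-trivial skew-primitive element. By [M], $H=\bigoplus_{g\in G}H_{(1)}g$, where the link-indecomposable component $H_{(1)}$ of $1$ is a Hopf subalgebra stable under conjugation by $G$. Its only group-like is $1$, so it is connected. Hence $H=H_{(1)}\#\mathbb CG$. ∎
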